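\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bfd}{{\mathbf{d}}}
\newcommand{\LL}{{\mathrm{L}}}
\newcommand{\ov}{\overline}
\newcommand{\ovS}{{\overline{S}}}

\title[The Lex-plus-powers Conjecture for fast-growing degrees]{A short proof of the Lex-plus-powers Conjecture for fast-growing degrees}
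\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a homogeneous polynomial ideal that contains a regular sequence of degrees $d_1\leq \cdots \leq d_c$, where $d_i \geq \sum_{j=1}^{i-1}(d_j-1)+1$ for $i\geq 3$.
Caviglia and Sammartano showed that, in characteristic 0, no graded Betti number of $I$ exceeds that of its lex-plus-powers ideal.
We give a short proof which needs only textbook facts about Koszul homology and complete intersections.
One further lemma extends the result to every field.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\Bbbk[x_1,\ldots,x_n]$, where $\Bbbk$ is a field.
Every homogeneous ideal of $S$ shares its Hilbert function with a lex ideal, by Macaulay \cite{M27}, and passing to this lex ideal can only increase the graded Betti numbers, by Bigatti, Hulett, and Pardue \cite{B93,H93,P96}.
Two conjectures sharpen these theorems for a homogeneous ideal $I$ known to contain a regular sequence of forms of degrees $d_1\leq\cdots\leq d_c$.
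The first originates in \cite{EGH93}, and the second is due to Charalambous and Evans, see \cite{FR07}.
Put $\wp=(x_1^{d_1},\ldots,x_c^{d_c})$, and call the sum of $\wp$ and a lex ideal a \emph{lex-plus-powers} ideal.

\begin{conj}[Eisenbud-Green-Harris]\label{ConjEGH}
The Hilbert function of $I$ is attained by a lex-plus-powers ideal $L$.
\end{conj}

\begin{conj}[Lex-plus-powers]\label{ConjLPP}
Whenever such an $L$ exists, $\beta^S_{i,j}(I)\leq\beta^S_{i,j}(L)$ for all $i,j$.
\end{conj}

For ideals containing $\wp$ these are theorems of Clements and Lindstr\"om \cite{CL69} and of Mermin and Murai \cite{MM11}, respectively.
For arbitrary regular sequences with
\begin{equation}\label{EqGrowth}
d_i\geq \sum_{j=1}^{i-1}(d_j-1)+1 \qquad \text{for } 3\leq i\leq c,
\end{equation}
Caviglia and Maclagan \cite{CM08} proved Conjecture \ref{ConjEGH}, and Caviglia and Sammartano \cite{CS18} proved Conjecture \ref{ConjLPP} in characteristic 0.
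The latter proof builds on \cite{CM08}, on the embedding and restriction theorems of \cite{CK13}, and on the Artinian reduction of \cite{CK14}.
Two recent preprints of OpenAI \cite{O26a,O26b} obtain both conjectures in characteristic 0 without \eqref{EqGrowth}.
They construct commuting linear forms with coefficients in a division algebra, use them to reduce to the Mermin-Murai Theorem, and then apply \cite{CM08,CK14}.

Our purpose is to prove the theorem of Caviglia and Sammartano directly, using none of the results above.

\begin{mainthm}
Let $I\subseteq S$ be a homogeneous ideal containing a regular sequence of forms whose degrees $d_1\leq\cdots\leq d_c$ satisfy \eqref{EqGrowth}.
Then there is a lex-plus-powers ideal $L$ with the Hilbert function of $I$, and $\beta^S_{i,j}(I)\leq \beta^S_{i,j}(L)$ for all $i,j$.
\end{mainthm}

There is no assumption on $\Bbbk$.
As far as we know, the inequality is new in positive characteristic.

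The plan of the proof is the one that Caviglia and Maclagan \cite[Section 3]{CM08} used for Hilbert functions.
If $c<n$, they remove a variable.
If $c=n$, they observe that Conjecture \ref{ConjEGH} concerns two consecutive degrees at a time, and that linkage and \eqref{EqGrowth} allow one to assume both degrees smaller than $d_n$; then the last form of the regular sequence can be removed.
We make this work for syzygies by means of two changes.
First, we replace the Betti numbers, each of which involves three degrees of a module, by the ranks of the Koszul differentials, which involve only two.
Second, if $\ff$ is the ideal of the regular sequence, we bound these ranks for $I/\ff$ as well as for $S/I$.
Linkage exchanges the two bounds, so the stronger statement is self-dual.
This replaces the decomposition of $I/x_nI$ and the chain of estimates that form the core of \cite{CS18}.

The individual tools have precedents.
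Koszul ranks occur in the treatment of consecutive cancellations in \cite[Section 3]{CK14}, and \cite{O26a} uses them, with their monotonicity, to reprove the Mermin-Murai Theorem.
Our way of removing a variable follows \cite[Theorem 3.1]{CK14} and \cite{CS18}.
That links of lex-plus-powers ideals are lex-plus-powers is due to Richert and Sabourin \cite{RS08}, and this fact is also used in \cite{CS18}.
Further credits accompany the lemmas.

Section \ref{SectionPreliminaries} sets up lex segments and Koszul ranks.
Section \ref{SectionProof} contains the complete proof in characteristic 0.
Section \ref{SectionCharP} supplies a substitute for the one lemma that depends on the characteristic, and Section \ref{SectionExamples} gives two examples.

\section{Preliminaries}\label{SectionPreliminaries}

Ideals are homogeneous, possibly equal to $S$, and modules are finitely generated and graded.
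We write $\mm_S=(x_1,\ldots,x_n)$, $[M]_j$ for the component of $M$ of degree $j$, $\HF(M;j)=\dim_\Bbbk[M]_j$, and $\beta^S_{i,j}(M)=\dim_\Bbbk[\Tor_i^S(M,\Bbbk)]_j$.
If $M$ has finite length, $M^\vee=\Hom_\Bbbk(M,\Bbbk)$ is its graded dual.
A bar denotes the image in $\ovS=S/(x_n)$, and we identify $\ovS$ with the subring $\Bbbk[x_1,\ldots,x_{n-1}]$ of $S$.

Throughout, $\ff=(f_1,\ldots,f_c)$ is a \textbf{complete intersection of degree sequence} $\bfd=(d_1,\ldots,d_c)$: the $f_i$ form a regular sequence of forms of degrees $1\leq d_1\leq\cdots\leq d_c$, with $0\leq c\leq n$.
As before, $\wp=(x_1^{d_1},\ldots,x_c^{d_c})$.
The inequality in \eqref{EqGrowth} is automatic for $i=1,2$.

We use the following standard facts, see \cite[Chapters 17--21]{E95}.
One has $\HF(\ff)=\HF(\wp)$.
If $c<n$ and $\Bbbk$ is infinite, a general linear form is a non-zerodivisor on $S/\ff$; when $x_n$ is a non-zerodivisor, $\ov\ff\subseteq\ovS$ is again a complete intersection of degree sequence $\bfd$.
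If $c=n$ and $s=\sum_{i=1}^n(d_i-1)$, the multiplication
$$
[S/\ff]_j\times[S/\ff]_{s-j}\longrightarrow[S/\ff]_s\cong\Bbbk
$$
is a perfect pairing.
For an ideal $I\supseteq\ff$, the orthogonal of $I/\ff$ is $J/\ff$, where $J=\ff:I$ is the \textbf{link} of $I$. Consequently
\begin{equation}\label{EqLink}
J/\ff\cong (S/I)^\vee(-s)\qquad\text{and}\qquad S/J\cong (I/\ff)^\vee(-s).
\end{equation}

Write each monomial as a word $x_{a_1}\cdots x_{a_j}$ with $a_1\leq\cdots\leq a_j$.
For monomials of equal degree, $u>v$ in the lexicographic order means that the word of $u$ precedes the word of $v$ in the dictionary.
A \textbf{lex segment} is a subspace of $[S]_j$ spanned by the largest $p$ monomials, for some $p\geq0$.
If $W$ is a lex segment with least monomial $u$, then $[S]_1W$ is the lex segment with least monomial $ux_n$.

\begin{definition}
A \textbf{$\bfd$-segment} is a subspace $[\wp]_j+W\subseteq[S]_j$, where $W$ is a lex segment.
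For an ideal $I\supseteq\ff$, let $\LL^\bfd(I)\subseteq S$ be the graded \emph{vector space} whose component of degree $j$ is the $\bfd$-segment of dimension $\HF(I;j)$.
\end{definition}

This makes sense because the $\bfd$-segments of degree $j$ form a complete flag from $[\wp]_j$ to $[S]_j$.
When $c<n$ we use the same notation in $\ovS$.

\begin{remark}\label{RemarkSegments}
Let $U\subseteq [S]_j$ be a $\bfd$-segment. By the above:
\begin{enumerate}
\item if $U$ contains a monomial $u\notin\wp$, it contains every monomial $v\geq u$ of degree $j$;
\item $[\wp]_{j+1}+[S]_1U$ is a $\bfd$-segment.
\end{enumerate}
A lex-plus-powers ideal with the Hilbert function of $I$ must equal $\LL^\bfd(I)$.
Conversely, if $\LL^\bfd(I)$ is an ideal then it is lex-plus-powers, since the largest lex segments contained in its components form an ideal.
\end{remark}

For an ideal $I\subseteq S$ and $h\geq0$, set $I_h=\ov{I:x_n^h}\subseteq\ovS$, so that $\ov I=I_0\subseteq I_1\subseteq\cdots$.
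The exact sequences $0\to (I:x_n^{h+1})(-1)\xrightarrow{x_n} I:x_n^h\to I_h\to0$ give
\begin{equation}\label{EqSlices}
\HF(I;j)=\sum_{h=0}^j\HF(I_h;j-h).
\end{equation}

\begin{definition}
Let $c<n$. A pair $\ff\subseteq I$ is \textbf{stable} if $x_n$ is a non-zerodivisor on $S/\ff$ and $\mm_\ovS I_h\subseteq I_{h-1}$ for all $h\geq1$.
\end{definition}

Finally, we introduce the invariants that take the place of Betti numbers.

\begin{definition}
The \textbf{Koszul rank} $r_{i,j}(M)$ of an $S$-module $M$ is the rank of the Koszul differential
$$
\textstyle\bigwedge^i[S]_1\otimes_\Bbbk[M]_j\longrightarrow\bigwedge^{i-1}[S]_1\otimes_\Bbbk[M]_{j+1}.
$$
We write $r(M)\succeq r(N)$ if $r_{i,j}(M)\geq r_{i,j}(N)$ for all $i,j$, and we denote Koszul ranks over $\ovS$ by $\ov r$.
\end{definition}

The number $r_{i,j}(M)$ depends only on the multiplication $[S]_1\otimes[M]_j\to[M]_{j+1}$.
It is unaffected by changes of coordinates and by field extensions.
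Since Koszul homology computes $\Tor^S(M,\Bbbk)$,
\begin{equation}\label{EqBettiRanks}
\beta^S_{i,i+j}(M)=\binom ni\HF(M;j)-r_{i,j}(M)-r_{i+1,j-1}(M).
\end{equation}

\begin{prop}\label{PropRanks}
Let $M,N$ be $S$-modules and $I,L\subseteq S$ ideals.
\begin{enumerate}
\item If $N$ is a submodule or a quotient of $M$, then $r(M)\succeq r(N)$.
\item If $M$ has finite length, then $r_{i,j}(M)=r_{n+1-i,\,s-1-j}(M^\vee(-s))$ for all $i,j,s$.
\item If $\HF(I)=\HF(L)$, then $r(I)\succeq r(L)$ if and only if $r(S/I)\succeq r(S/L)$.
\item If $\HF(M)=\HF(N)$ and $x_n$ is a non-zerodivisor on $M$ and $N$, then $r(M)\succeq r(N)$ if and only if $\ov r(M/x_nM)\succeq \ov r(N/x_nN)$.
\end{enumerate}
\end{prop}

\begin{proof}
The rank of a linear map does not increase on passing to subspaces or quotients, whence (1).
The Koszul complex is self-dual, so the two maps in (2) are transposes of each other up to sign.

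Let $P_M=\sum_{i,j}\beta^S_{i,j}(M)z^it^j$. If $\HF(M)=\HF(N)$, then \eqref{EqBettiRanks} gives
\begin{equation}\label{EqPoincare}
\frac{P_N-P_M}{1+z}=\sum_{i,j}\big(r_{i,j}(M)-r_{i,j}(N)\big)z^{i-1}t^{i+j}.
\end{equation}
Now (3) follows because $P_{S/I}=1+zP_I$ for $I\neq S$, the case $I=L=S$ being trivial.
Likewise (4) follows because the Betti numbers of $M$ and $N$ over $S$ are those of $M/x_nM$ and $N/x_nN$ over $\ovS$, and these quotients have equal Hilbert functions.
\end{proof}

\section{Proof of the main result}\label{SectionProof}

Two lemmas are needed to remove a variable.
The first is a form of \cite[Proposition 2.17]{G98}, and it is the only place where the characteristic matters.

\begin{lemma}\label{LemmaStable}
Suppose that $\ch(\Bbbk)=0$, $c<n$, $\ff\subseteq I$, and $S/I$ has finite length.
Then the pair $\ff\subseteq I$ is stable after a linear change of coordinates.
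\end{lemma}

\begin{proof}
Let $A=S/I$.
Choose coordinates so that $x_n$ is a non-zerodivisor on $S/\ff$ and $\dim_\Bbbk x_n^hA\geq\dim_\Bbbk \ell^hA$ for all $h\geq 1$ and all $\ell\in[S]_1$.
A general linear form will do as $x_n$, since only finitely many $h$ impose a condition.

Let $h\geq1$, $g\in I:x_n^h$, and $y\in[S]_1$, and let $x_n^hg_1,\ldots,x_n^hg_p$ be a basis of $x_n^hA$.
For $0\neq\varepsilon\in\Bbbk$, the $p+1$ elements
$$
(x_n+\varepsilon y)^hg_1,\ \ldots,\ (x_n+\varepsilon y)^hg_p,\qquad
\varepsilon^{-1}(x_n+\varepsilon y)^hg=hx_n^{h-1}yg+\varepsilon(\cdots)
$$
of $A$ lie in $(x_n+\varepsilon y)^hA$, so they are linearly dependent.
They are polynomial in $\varepsilon$, hence remain dependent at $\varepsilon=0$.
Thus $hx_n^{h-1}yg\in I+(x_n^h)$.
Dividing by $h$, we find $yg\in(I:x_n^{h-1})+(x_n)$, that is, $\ov y\,\ov g\in I_{h-1}$.
\end{proof}

The second lemma is an analogue of Green's Hyperplane Restriction Theorem \cite{G89}.
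More general statements appear in \cite[Section 3]{CK13} and \cite[Section 3]{CS18}; the case we need has a direct proof.

\begin{lemma}\label{LemmaRestriction}
Let $\ff\subseteq I$ be a stable pair and $L=\LL^\bfd(I)$.
Suppose that $\LL^\bfd(U)$ is an ideal of $\ovS$ for every ideal $U\supseteq\ov\ff$ of $\ovS$.
Then $\ov L\subseteq\LL^\bfd(\ov I)$.
\end{lemma}

\begin{proof}
Fix $j\geq0$. By stability,
$$
U=\bigoplus_{t=0}^j[I_{j-t}]_t\oplus\bigoplus_{t>j}[\ovS]_t
$$
is an ideal of $\ovS$, and it contains $\ov\ff$.
So $G=\LL^\bfd(U)$ is an ideal, with $[G]_j=[\LL^\bfd(\ov I)]_j$.
By \eqref{EqSlices}, the space $W=\bigoplus_{t=0}^j[G]_tx_n^{j-t}$ has the same dimension as $[L]_j$.

Suppose that some monomial $w\in[\ov L]_j$ is not in $G$. Then $w\in L$, $w\notin\wp$, and $w\notin W$.
We reach a contradiction by showing that $W\subseteq[L]_j$.
Let $u\in[G]_t$ be a monomial, with $t\leq j$.
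If $u\in\wp$, then $ux_n^{j-t}\in\wp\subseteq L$.
If $u\notin\wp$, let $w'$ be the product of the first $t$ letters of $w$.
Since $G$ is an ideal, $w'\notin G$, so $u>w'$ by Remark \ref{RemarkSegments}(1).
Comparing words, we get $ux_n^{j-t}>w$, and the same remark gives $ux_n^{j-t}\in L$.
\end{proof}

We can now prove the self-dual strengthening of the Main Theorem.

\begin{thm}\label{TheoremRanks}
Let $\ch(\Bbbk)=0$, and let $I\subseteq S$ be an ideal containing a complete intersection $\ff$ whose degree sequence $\bfd$ satisfies \eqref{EqGrowth}.
Then $L=\LL^\bfd(I)$ is an ideal, and
\begin{equation}\label{EqMain}
r(S/I)\succeq r(S/L),\qquad r(I/\ff)\succeq r(L/\wp).
\end{equation}
In particular, $\beta^S_{i,j}(I)\leq\beta^S_{i,j}(L)$ for all $i,j$.
\end{thm}

\begin{proof}
The last assertion follows from \eqref{EqMain} by Proposition \ref{PropRanks}(3) and \eqref{EqBettiRanks}.
For the others we use induction on $n+c$. If $n=0$ there is nothing to prove.

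\smallskip
\emph{Case 1: $c=n$.}
Let $J=\ff:I$, $K=\LL^\bfd(J)$, and $s=\sum_{i=1}^n(d_i-1)$.
Write $i^*=n+1-i$ and $j^*=s-1-j$.
By \eqref{EqGrowth} we have $j+j^*=s-1\leq 2d_n-3$, so
\begin{equation}\label{EqDichotomy}
j\leq d_n-2\quad\text{or}\quad j^*\leq d_n-2\qquad\text{for every } j\in\mathbb{Z}.
\end{equation}
Deleting $f_n$ from the regular sequence, and $d_n$ from $\bfd$, changes none of $\ff,\wp,L,K$ in degrees less than $d_n$.
The inductive hypothesis applies to both $I$ and $J$ with this shorter sequence.
In particular,
\begin{equation}\label{EqLowDegrees}
[S]_1[L]_j\subseteq L\quad\text{and}\quad[S]_1[K]_j\subseteq K\qquad\text{for } j\leq d_n-2.
\end{equation}

In the pairing on $S/\wp$, the basis dual to the monomials $u\notin\wp$ consists of the monomials $x_1^{d_1-1}\cdots x_n^{d_n-1}/u$.
This correspondence reverses the lexicographic order, so, modulo $\wp$, the orthogonal of a $\bfd$-segment is a $\bfd$-segment.
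Since $J/\ff$ is the orthogonal of $I/\ff$, a comparison of dimensions shows that $K/\wp$ is the orthogonal of $L/\wp$.
Hence
$$
[S]_1[L]_j\subseteq L\iff[S]_1[L]_j[K]_{j^*}\subseteq\wp\iff[S]_1[K]_{j^*}\subseteq K.
$$
By \eqref{EqDichotomy} and \eqref{EqLowDegrees} these conditions hold for all $j$.
Thus $L$ and $K$ are ideals, and $K=\wp:L$.

As $r_{i,j}$ involves only the degrees $j$ and $j+1$, the inductive hypothesis also gives the inequalities \eqref{EqMain} at all $(i,j)$ with $j\leq d_n-2$, both for $I,L$ and for $J,K$.
For any other $j$ we have $j^*\leq d_n-2$, and then \eqref{EqLink} and Proposition \ref{PropRanks}(2) yield
\begin{align*}
r_{i,j}(S/I)&=r_{i^*,j^*}(J/\ff)\geq r_{i^*,j^*}(K/\wp)=r_{i,j}(S/L),\\
r_{i,j}(I/\ff)&=r_{i^*,j^*}(S/J)\geq r_{i^*,j^*}(S/K)=r_{i,j}(L/\wp).
\end{align*}

\smallskip
\emph{Case 2: $c<n$.}
The inclusion $[S]_1[L]_j\subseteq L$ and the inequalities for $r_{i,j}$ are unaffected when $I$ is replaced by $I+\mm_S^{j+2}$.
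So we may assume that $S/I$ has finite length and then, by Lemma \ref{LemmaStable}, that $\ff\subseteq I$ is stable.
By induction the theorem holds for all ideals of $\ovS$ containing $\ov\ff$.
Hence $H=\LL^\bfd(\ov I)$ is an ideal of $\ovS$, and $\ov L\subseteq H$ by Lemma \ref{LemmaRestriction}.
Moreover, for any monomial $u$,
\begin{equation}\label{EqExchange}
x_nu\in L\quad\Longrightarrow\quad x_ku\in L\ \text{ for all } k.
\end{equation}
Indeed, if $x_nu\in\wp$ then $u\in\wp$ because $c<n$, and otherwise Remark \ref{RemarkSegments}(1) applies.

Consider the $\bfd$-segment $V=[\wp]_{j+1}+[S]_1[L]_j$.
Its monomials divisible by $x_n$ lie in $x_n[L]_j$, by \eqref{EqExchange} and because $\wp:x_n=\wp$.
Its other monomials lie in $\ov\wp+[\ovS]_1\ov L\subseteq H$.
Therefore
$$
\dim_\Bbbk V\leq\HF(I;j)+\HF(\ov I;j+1)\leq\HF(I;j+1),
$$
where the second inequality holds because $x_n[I]_j\subseteq[I]_{j+1}$ maps to zero in $\ov I$.
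It follows that $V\subseteq[L]_{j+1}$, so $L$ is an ideal.

Now let $(\fa,\fb)$ be either $(0,0)$ or $(\ff,\wp)$, and put $M=I/\fa$ and $N=L/\fb$.
These modules have the same Hilbert function, and $x_n$ is a non-zerodivisor on both.
The $\ovS$-module $M/x_nM$ surjects onto $\ov I/\ov\fa$.
On the other hand, the decompositions $L=\ov L\oplus x_n(L:x_n)$ and $\fb+x_nL=\ov\fb\oplus x_nL$ give
$$
N/x_nN\cong\ov L/\ov\fb\ \oplus\ \frac{L:x_n}{L}(-1).
$$
By \eqref{EqExchange} the second summand is annihilated by $\mm_\ovS$, so its Koszul ranks vanish.
Thus
$$
\ov r(M/x_nM)\succeq\ov r(\ov I/\ov\fa)\succeq\ov r(H/\ov\fb)\succeq\ov r(\ov L/\ov\fb)=\ov r(N/x_nN).
$$
The first and third inequalities come from Proposition \ref{PropRanks}(1).
The second is the inductive hypothesis, combined with Proposition \ref{PropRanks}(3) when $\fa=0$.
By Proposition \ref{PropRanks}(4) we obtain $r(I)\succeq r(L)$ and $r(I/\ff)\succeq r(L/\wp)$, and Proposition \ref{PropRanks}(3) turns these into \eqref{EqMain}.
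\end{proof}

In view of Remark \ref{RemarkSegments}, this proves the Main Theorem in characteristic 0, which is the theorem of \cite{CS18}.

\section{Positive characteristic}\label{SectionCharP}

In positive characteristic a change of coordinates may fail to produce a stable pair, see Example \ref{ExampleFrobenius}.
One can instead alternate initial ideals and distractions, an idea that goes back to \cite{P96} and is used for this purpose in \cite[Lemma 4.1]{CK13}.
We give a version that keeps track of both $I$ and $I/\ff$.

\begin{lemma}\label{LemmaStableCharP}
Suppose that $\Bbbk$ is infinite, $c<n$, $\ff\subseteq I$, and $S/I$ has finite length.
Then there is a stable pair $\ff'\subseteq I'$, with $\ff'$ of degree sequence $\bfd$, such that
\begin{equation}\label{EqAdmissible}
\HF(I)=\HF(I'),\qquad r(I)\succeq r(I'),\qquad r(I/\ff)\succeq r(I'/\ff').
\end{equation}
\end{lemma}

\begin{proof}
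Write $x=x_n$.
Call a pair $\ff'\subseteq I'$ \emph{admissible} if $\ff'$ is a complete intersection of degree sequence $\bfd$, $x$ is a non-zerodivisor on $S/\ff'$, and \eqref{EqAdmissible} holds.
A change of coordinates provides one such pair.
By \eqref{EqSlices}, the sequence $(\dim_\Bbbk\ovS/I'_h)_{h\geq0}$ of an admissible pair is a partition of the integer $\dim_\Bbbk S/I$.
Choose a pair for which this partition is lexicographically least, and rename it $\ff\subseteq I$.
Below, $\fa$ stands for either $0$ or $\ff$, and $A=S/\fa$.

Filter $M=I/\fa$ by the submodules $M\cap x^hA$.
As $x$ is a non-zerodivisor on $A$, the associated graded module is $I^*/\ov\fa S$, where $I^*=\bigoplus_hI_hx^h$.
Extend the filtration to the Koszul complex of $M$ by giving weight 1 to the exterior factor $x$ and weight 0 to $x_1,\ldots,x_{n-1}$.
The associated graded complex is the Koszul complex of $I^*/\ov\fa S$.
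The rank of a filtered map is at least that of its associated graded map, so $r(I/\fa)\succeq r(I^*/\ov\fa S)$.
Hence $\ov\ff S\subseteq I^*$ is admissible, with the same partition.
We may therefore assume that $\ff=\ov\ff S$ and $I=\bigoplus_hI_hx^h$, and we show that this pair is stable.

Fix $h\geq1$ and $y\in[\ovS]_1$, and define
$$
P=\sum_{k<h}I_kx^kS,\qquad Q=\sum_{k\geq h}I_kx^{k-1}S,\qquad I^y=P+(x+y)Q.
$$
Then $\ff\subseteq P\subseteq I^y$, and $I^y=I$ when $y=0$.
In $A=(\ovS/\ov\fa)[x]$, the ideal $T=I_{h-1}x^{h-1}A$ satisfies $T=PA\cap x^{h-1}A$ and $T\subseteq QA\subseteq x^{h-1}A$.
The form $x+y$ is monic in $x$, hence a non-zerodivisor on $x^{h-1}A/T$.
So if $q\in QA$ and $(x+y)q\in PA$, then $q\in T$.
This gives an exact sequence
$$
0\longrightarrow T(-1)\longrightarrow PA\oplus QA(-1)\longrightarrow I^y/\fa\longrightarrow0,
$$
with maps $q\mapsto((x+y)q,-q)$ and $(p,q)\mapsto p+(x+y)q$.
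The component $T(-1)\to PA$ is $x+y$ times the inclusion, so it induces zero on $\Tor^S(-,\Bbbk)$.
The other component does not involve $y$.
By the long exact sequence, the Betti numbers of $I^y/\fa$ are independent of $y$.
So is its Hilbert function, and by \eqref{EqPoincare} so are its Koszul ranks.
Thus $\ff\subseteq I^y$ is admissible.

Finally, $(I^y)_k\supseteq I_k$ for all $k<h$, and the minimality of the partition forces equality.
Since $(x+y)I_hx^{h-1}\subseteq I^y$, we conclude that $yI_h\subseteq(I^y)_{h-1}=I_{h-1}$.
\end{proof}

\begin{thm}
Theorem \ref{TheoremRanks}, and hence the Main Theorem, holds over every field.
\end{thm}

\begin{proof}
Extend $\Bbbk$ to an infinite field, and repeat the proof of Theorem \ref{TheoremRanks} with Lemma \ref{LemmaStableCharP} in place of Lemma \ref{LemmaStable}.
This is allowed because $\LL^\bfd(I')=\LL^\bfd(I)$, and because \eqref{EqMain} for $\ff'\subseteq I'$ implies \eqref{EqMain} for $\ff\subseteq I$, by \eqref{EqAdmissible} and Proposition \ref{PropRanks}(3).
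\end{proof}

\section{Examples}\label{SectionExamples}

Our first example shows the second inequality of \eqref{EqMain} at work.

\begin{example}
Let $n=3$, $\bfd=(2,2,3)$, $\ff=\wp$, and $I=(x_1^2,x_2^2,x_3^2)$.
In the notation of Case 1, $s=4$ and
$$
L=\wp+(x_1x_2,x_1x_3^2),\qquad J=\wp+(x_3),\qquad K=\wp+(x_1,x_2x_3).
$$
With $\beta_{i,i+j}$ in column $i$ and row $j$, the Betti tables of $I$ and $L$ are
$$
\begin{array}{r|ccc}
&0&1&2\\ \hline
2&3&-&-\\
3&-&3&-\\
4&-&-&1
\end{array}
\hspace*{3cm}
\begin{array}{r|ccc}
&0&1&2\\ \hline
2&3&2&-\\
3&2&3&1\\
4&-&1&1
\end{array}
$$
so $P_{S/L}-P_{S/I}=(1+z)(2zt^3+z^2t^5)$.
By \eqref{EqPoincare}, the Koszul ranks of $S/I$ and $S/L$ differ only at $(i,j)=(2,1)$ and $(3,2)$.
The first position has $j\leq d_3-2$ and is governed by the two quadrics of $\ff$.
The second is reached through the link:
$$
r_{3,2}(S/I)=r_{1,1}(J/\ff)=3,\qquad r_{3,2}(S/L)=r_{1,1}(K/\wp)=2.
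$$
The ideals $J$ and $K$ themselves would not record this difference, as $r_{1,1}(J)=r_{1,1}(K)=3$.
\end{example}

\begin{example}\label{ExampleFrobenius}
Let $\ch(\Bbbk)=p>0$, $n=2$, $\ff=0$, and $I=(x_1^p,x_2^p)$.
This ideal is fixed by all changes of coordinates, and $I_{p-1}=(x_1^p)$ while $I_p=\ovS$, so the conclusion of Lemma \ref{LemmaStable} fails.
For $h=p$ and $y=x_1$, the construction of Lemma \ref{LemmaStableCharP} gives $I^y=(x_1^p,(x_1+x_2)x_2^{p-1})$.
It has the same Betti table as $I$, and $(I^y)_{p-1}=(x_1)$ is strictly larger than $I_{p-1}$.
\end{example}

\begin{remark}
Condition \eqref{EqGrowth} enters the proof only through \eqref{EqDichotomy}.
If instead $d_n=\sum_{i<n}(d_i-1)$, then \eqref{EqDichotomy} fails for the single value $j=j^*=d_n-1$.
Caviglia and De Stefani \cite{CD24} proved Conjecture \ref{ConjEGH} when $d_i\geq\sum_{j<i}(d_j-1)$ for all $i\geq3$; our argument does not cover the Koszul ranks in this middle degree.
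\end{remark}

\end{document}
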